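\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\musrb}{\mu_{\mathrm{SRB}}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title{Nonadapted measures for typical dispersing billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
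\maketitle

\begin{abstract}
Climenhaga, Demers, Lima and Zhang showed that certain finite horizon dispersing billiards with a grazing periodic orbit have a nonadapted invariant measure of positive entropy. Such tables form a meager set. We prove that a Baire generic table has ergodic, fully supported, nonadapted measures of every entropy in $[0,\htop)$, and none of entropy $\htop$. We also prove that this does not extend to all tables: outside a Haar null set of tables, every invariant measure is adapted, the Lyapunov exponents are uniformly bounded, and the geometric pressure is finite on the whole real line. Along the way we show that tables with a grazing periodic orbit are dense.
\end{abstract}

\section{Introduction}

The dispersing billiards of Sinai \cite{Sinai} are uniformly hyperbolic, but the billiard map $T$ is discontinuous, and has unbounded derivative, along a singular set $\cS$ created by grazing collisions. The smooth invariant measure $\musrb$ gives little weight to neighborhoods of $\cS$, and its ergodic theory is well understood \cite{CM}.

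Attention has since turned to other invariant measures, among them measures of maximal entropy \cite{BD20,CD} and geometric equilibrium states \cite{BD22}. Pesin theory \cite{KS} and symbolic dynamics \cite{LM} are available for an invariant probability measure $\mu$ that is \emph{adapted}, that is,
\[
\int|\log d(x,\cS)|\,d\mu<\infty .
\]
Infinite horizon tables have measures that fail this condition \cite{CT}. For finite horizon, Climenhaga, Demers, Lima and Zhang \cite[Theorem 1.1]{CDLZ} gave the first examples of nonadapted measures with positive entropy. Their construction takes place next to a grazing periodic orbit, and a generic table has no such orbit \cite{FL}.

This leaves two questions. The first asks which tables have nonadapted measures, and with which entropies. Motivated by results of Krzywo\'n on interval maps \cite{Kr}, Climenhaga and Day \cite[Section 1]{CD} formulated the conjecture that every number in $[0,\htop)$ is the entropy of an ergodic nonadapted measure, where $\htop$ is the topological entropy of $T$. We prove this for generic tables. Fix the number of scatterers and $r\in\{3,4,\dots,\infty\}$, and let $\cT$ be the space of $C^r$ finite horizon dispersing tables on $\R^2/\Z^2$, with the $C^r$ topology.

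\begin{theorem}\label{thm-generic}
There is a residual subset of $\cT$ whose tables have no grazing periodic orbit and have the following properties.
\begin{enumerate}[{\rm (a)}]
\item For every $h\in[0,\htop)$ there is an ergodic, fully supported, nonadapted invariant probability measure with entropy $h$ and infinite Lyapunov exponent. For $h>0$ it can be chosen Bernoulli.
\item No nonadapted invariant probability measure has entropy $\htop$.
\item There are nongrazing periodic orbits with arbitrarily large Lyapunov exponent.
\end{enumerate}
\end{theorem}

The second question is whether \emph{every} table has a nonadapted measure. It is tied to the pressure function
\[
P(t)=\sup_{\mu\in\cM}\Big\{h_\mu(T)-t\int\log J^uT\,d\mu\Big\},
\]
where $\cM$ is the set of invariant probability measures and $J^uT$ is the unstable Jacobian. By (c), the jump of $P$ to $+\infty$ for $t<0$, found in \cite[Theorem 1.2]{CDLZ} for special tables, occurs for generic ones. In the sense of measure, the situation is the opposite. We use Haar null sets \cite{Chr,HSY}, the usual substitute for Lebesgue null sets in infinite dimensions; the definition is recalled in Section~\ref{sec-setting}.

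\begin{theorem}\label{thm-prevalent}
Every table outside a Haar null subset of $\cT$ satisfies
\[
\sup_{\mu\in\cM}\int|\log d(x,\cS)|\,d\mu<\infty .
\]
These tables are dense in $\cT$. For each of them all invariant measures are adapted, their Lyapunov exponents are uniformly bounded, and $P$ is finite and continuous on $\R$.
\end{theorem}

Thus the conjecture above cannot hold for all tables, and ``residual'' cannot be replaced by ``open and dense'' in Theorem~\ref{thm-generic}. Our construction also shows that grazing periodic orbits occur densely. Turaev and Rom-Kedar conjectured such a statement for dispersing billiards \cite{TR}, and Osterman obtained a conditional result for circular scatterers \cite{Os}.

\begin{theorem}\label{thm-dense}
The tables that have a periodic orbit with exactly one grazing collision per period are dense in $\cT$.
\end{theorem}

For expanding Lorenz maps of the interval, Pedreira and Pinheiro \cite{PP} found measures of infinite exponent for a dense set of maps, and bounded exponents when the singular point recurs slowly. A billiard has whole curves of singular points, and Theorem~\ref{thm-prevalent} requires control of all their orbits at once.

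\begin{remark}
Proposition~\ref{prop-measures} below applies to any table with property {\rm (c)}, so it also strengthens the conclusion of \cite[Theorem 1.1]{CDLZ} on the tables of \cite[Theorem 1.2]{CDLZ}. Our perturbations change the shapes of the scatterers, and we make no claim about typical tables in restricted families, such as circular scatterers.
\end{remark}

\section{Setting}\label{sec-setting}

We describe tables by support functions. Let $\nu$ be the number of scatterers, $\Theta=\{1,\dots,\nu\}\times\R/2\pi\Z$ and $X=C^r(\Theta)$. We write $\|\cdot\|$ for the $C^3$ norm, and treat $\theta\in\Theta$ as an angle when convenient. Put $e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp(\theta)=e(\theta+\pi/2)$. For $H\in X$ let
\[
\gamma_H=He+H'e^\perp,\qquad R=H+H'',\qquad\text{so that }\gamma_H'=Re^\perp .
\]
If $R>0$, then $\gamma_H$ parametrizes the boundaries of $\nu$ convex bodies $O_j$ by their outward normals, and $R$ is the radius of curvature. Every convex body with $C^r$ boundary of positive curvature arises in this way. We work in the plane, and call the sets $O_j+k$, $k\in\Z^2$, the scatterers. Then $\cT$ is the open set of $H\in X$ for which $R>0$, the scatterers are pairwise disjoint, and every line meets the interior of a scatterer. The closure of the complement of the scatterers is denoted by $\cQ$.

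A subset of $X$ is \emph{Haar null} if it lies in a universally measurable set all of whose translates are null for one Borel probability measure on $X$. Haar null sets have empty interior, and countable unions of them are Haar null \cite{Chr}. A universally measurable set is Haar null if it meets every translate of some finite dimensional subspace in a set of Lebesgue measure zero.

The phase space is $M=\Theta\times[-\pi/2,\pi/2]$. The point $x=(\theta,\vf)$ leaves $\gamma_H(\theta)$ with velocity $e(\theta+\vf)$. Tangencies count as collisions, $\cS_0=\{|\vf|=\pi/2\}$, and $\cS=\cS_0\cup T^{-1}\cS_0$. An orbit is \emph{regular} if it avoids $\cS_0$. The \emph{link} of $x$ is the segment traveled until the next collision. If it goes from $O_j$ to $O_{j'}+k$, put $I(x)=(j,j',k)$. This takes finitely many values, and $(I(T^ix))_i$ is the \emph{itinerary} of $x$. Let $g(x)>0$ be the distance from the link of $x$ to the scatterers other than the two at its ends, and set
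\[
c(x)=\cos\vf,\qquad \rho(x)=\min\{c(x),g(x)\}\le1 .
\]
So $\rho$ detects both nearly grazing collisions and near misses.

We use the following known facts, valid for every table in $\cT$.
\begin{enumerate}[(F1)]
\item The measure $\musrb$ is mixing and adapted, and $\log J^uT+\log c\circ T$ is bounded \cite{KS}, \cite[Chapter 6 and (4.20)]{CM}. Hence the Lyapunov exponent $\int\log J^uT\,d\mu$ differs from $\int|\log c|\,d\mu$ by a bounded amount.
\item Let $W$ be a $C^2$ unstable curve and let $\musrb(Y)=1$. Then almost every $x\in W$ lies on the local stable manifold of some $y\in Y$. In particular, the forward orbits of $x$ and $y$ avoid $\cS_0$, have the same itinerary, and approach each other exponentially fast. This is the existence of stable manifolds through almost every point of $W$, combined with their absolute continuity \cite[Chapter 5]{CM}. It applies to the local unstable manifold of a regular periodic point, and to the finitely many arcs of $T\cS_0$. The time reversed statement also holds.
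\item We have $0<\htop<\infty$, and $h_\mu(T)\le\htop$ for all $\mu\in\cM$. Suppose that there are $n_0$, $\vf_*<\pi/2$ and $s_0<\htop/\log2$ such that every orbit segment of length $n_0$ has at most $s_0n_0$ collisions with $|\vf|>\vf_*$. Then exactly one $\mu\in\cM$ has entropy $\htop$, and it is ergodic and adapted \cite[Section 2]{BD20}.
\end{enumerate}

\noindent{\bf Notation.} The letter $C$ denotes a constant that may change from line to line. Unless stated otherwise, it depends only on the table and is uniform on a small neighborhood of it in $\cT$. On such a neighborhood, distinct scatterers are at distance at least $2\tau_*$ for some $\tau_*>0$.

\begin{lemma}\label{lem-rho}
We have $C^{-1}\min\{\rho(x),\rho(Tx)\}^2\le d(x,\cS)\le C\rho(x)$. Hence $\mu\in\cM$ is adapted if and only if $\log\rho\in L^1(\mu)$.
\end{lemma}

\begin{proof}
Let $O$ be the scatterer at which the link of $x$ ends. Because the curvature is positive and bounded, the ray of $x$ passes through a point of $O$ at distance at least $C^{-1}c(Tx)^2$ from $\partial O$. For the same reason, two $\delta$-close rays that meet $O$ first meet it at points at most $C\sqrt\delta$ apart. So if $d(x,x')$ is less than a small multiple of $\min\{\rho(x),\rho(Tx)\}^2$, then $x'\notin\cS_0$, and the ray of $x'$ hits $O$ transversally before meeting any other scatterer. This gives the lower bound.

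Clearly $d(x,\cS_0)\le Cc(x)$. Suppose $g(x)$ is small, and let $z$ be a point of a third scatterer at distance $g(x)$ from the link. Rotate the velocity, by an angle at most $Cg(x)$, until it points at $z$. If this path in $M$ avoided $\cS$, the final link would still end on $O$, within $C\sqrt{g(x)}$ of the original endpoint. It would then contain $z$ in its interior, which is impossible.
\end{proof}

The next lemma is well known, and we include its short proof.

\begin{lemma}\label{lem-itinerary}
A regular orbit is determined by its itinerary.
\end{lemma}

\begin{proof}
Lift two orbits with the same itinerary so that their collision points $q_i,q_i'$ lie on the same scatterers. Let $v_i,v_i'$ be the outgoing velocities, and put $Q_i^-=\langle q_i-q_i',v_{i-1}-v_{i-1}'\rangle$ and $Q_i^+=\langle q_i-q_i',v_i-v_i'\rangle$. The vector $v_i-v_{i-1}$ is a positive multiple of the outward normal, so $Q_i^+\ge Q_i^-$ by convexity. Also $Q_{i+1}^--Q_i^+\ge\tau_*|v_i-v_i'|^2$. The $Q_i^\pm$ are bounded, so $v_i-v_i'\to0$, and hence $Q_i^\pm\to0$, as $|i|\to\infty$. By monotonicity they all vanish. Thus the velocities agree, and therefore so do the normals.
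\end{proof}

\subsection{Strategy of proof}

The argument has five steps.
\begin{enumerate}[1.]
\item Describe an orbit by the directions of its links. In these variables the equations of motion stay smooth and uniformly invertible at grazing collisions.
\item Show that, outside a meager and Haar null set of tables, the angle of any grazing collision can be changed to first order by perturbing the table.
\item Close up a grazing orbit and adjust that angle. This gives Theorem~\ref{thm-dense} and periodic orbits of large exponent.
\item Build a family of orbit segments that can be concatenated freely. Some of them carry entropy and others follow the periodic orbits of Step 3. Random concatenation gives Theorem~\ref{thm-generic}.
\item Reveal the parameters of a random table one scale at a time, and bound a partition function that counts close approaches to $\cS$ at all scales. This gives Theorem~\ref{thm-prevalent}.
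\end{enumerate}
Coordinates like those of Step 1 were used for convex billiards by Bialy and Mironov \cite{BM}. Step 2 adapts the multijet transversality method of Petkov and Stoyanov \cite{PS}. The shadowing and counting in Step 4 follow Katok \cite{Ka}. The idea of giving small Bernoulli weights to very deep excursions comes from \cite{CDLZ}, and intermediate entropies are reached by $\bar d$-continuity as in \cite{Kr}.

\section{Construction of grazing periodic orbits}

\subsection{Chains and their continuation}

A \emph{configuration} is a sequence $\bx$ of \emph{vertices} $(\theta_i,\vf_i,k_i)\in\Theta\times\R\times\Z^2$, $i\in\Z$, such that consecutive points $q_i=\gamma_H(\theta_i)+k_i$ lie on different scatterers and
\begin{equation}\label{eq-reflect}
\alpha_i:=\theta_i+\vf_i\equiv\theta_{i+1}+\pi-\vf_{i+1}\pmod{2\pi}.
\end{equation}
This is the law of reflection for the directions $\alpha_i$. Put
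\[
c_i=\cos\vf_i,\qquad \tau_i=\langle q_{i+1}-q_i,e(\alpha_i)\rangle,\qquad F_i=\langle q_{i+1}-q_i,e^\perp(\alpha_i)\rangle .
\]
We call $\bx$ an \emph{$\ve$-chain} for $H$ if, for all $i$, we have $|\vf_i|\le\pi/2$, $\tau_i>0$, $|F_i|\le\ve$, and the link $[q_i,q_{i+1}]$ lies within distance $\ve$ of $\cQ$. We only consider small $\ve$, so that $\tau_*\le\tau_i\le C$ by the finite horizon condition.

A \emph{chain} is a $0$-chain. It traces a billiard trajectory and lists all its nongrazing collisions, but it may omit some tangencies. A vertex is \emph{grazing} if $c_i=0$. Chains have the following compactness property. If $H_n\to H$, $\ve_n\to0$, and $\bx^n$ is an $\ve_n$-chain for $H_n$ with $k_0=0$, then a subsequence converges coordinatewise to a chain for $H$.

For a real sequence $u$, let $\bx+u$ be the configuration with angles
\[
\theta_i+\tfrac12(u_i+u_{i-1}),\qquad \vf_i+\tfrac12(u_i-u_{i-1}).
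\]
Its directions are $\alpha_i+u_i$. Let $\bx$ be an $\ve$-chain for $H$, and let $\psi\in X$. Differentiation shows that the sequence $(F_i)$ of $\bx+u$, computed in the table $H+\psi$, equals
\begin{equation}\label{eq-expand}
F-Au+B\psi+\cR(u,\psi),
\end{equation}
where, with $a_i=R(\theta_i)c_i/2\ge0$,
\begin{align*}
(Au)_i&=\tau_iu_i+a_i(u_{i-1}+u_i)+a_{i+1}(u_i+u_{i+1}),\\
(B\psi)_i&=\psi(\theta_i)\sin\vf_i-\psi(\theta_{i+1})\sin\vf_{i+1}-c_i\psi'(\theta_i)-c_{i+1}\psi'(\theta_{i+1}).
\end{align*}
Since $\gamma_H$ is $C^2$ and depends linearly on $H$, the remainder satisfies $\cR(0,0)=0$ and
\begin{equation}\label{eq-remainder}
|\cR(u,\psi)_i-\cR(\tilde u,\tilde\psi)_i|\le C\eta\Big(\max_{|j-i|\le1}|u_j-\tilde u_j|+\|\psi-\tilde\psi\|\Big)
\end{equation}
whenever $\|\psi\|$, $\|\tilde\psi\|$ and the $|u_j|,|\tilde u_j|$ with $|j-i|\le1$ are at most $\eta\le1$.

The matrix $A$ is symmetric and tridiagonal. Write $A=A_0(1+A_1)$, where $A_0\ge\tau_*$ is its diagonal. The entries of $A_1$ are nonnegative, and its row sums are at most a constant $\lambda_0<1$. Fix $\lambda\in(\lambda_0,1)$. The series $A^{-1}=\sum_n(-A_1)^nA_0^{-1}$ shows that, for bounded $b$,
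\begin{equation}\label{eq-inverse}
|b_i|\le w_i\ \text{ and }\ w_{i\pm1}\le w_i/\lambda\ \text{ for all }i\quad\Longrightarrow\quad|(A^{-1}b)_i|\le Cw_i .
\end{equation}
The same holds for the restriction of $A$ to an interval of indices. The first variation of $\vf_0$ under the perturbation $\psi$ is
\[
D_\bx\psi=\tfrac12\big((A^{-1}B\psi)_0-(A^{-1}B\psi)_{-1}\big).
\]
We have $|D_\bx\psi|\le C\|\psi\|_{C^1}$. As the series converges uniformly, $D_\bx\psi$ is continuous in $H$ and under coordinatewise convergence of $\bx$.

\begin{lemma}\label{lem-continue}
Let $\eta$ be small, let $\bx$ be an $\eta$-chain for $H$, and put $f_i=\sup_j\lambda^{|i-j|}|F_j|$. For $\|\psi\|\le\eta$ there is a sequence $u$, continuous in $\psi$, for which \eqref{eq-expand} vanishes and
\[
|u_i|\le C(\|\psi\|+f_i),\qquad \big|\tfrac12(u_0-u_{-1})-D_\bx\psi\big|\le C(\eta\|\psi\|+f_0).
\]
If $\bx$ is periodic up to a lattice translation, then $u$ has the same period.
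\end{lemma}

\begin{proof}
Consider the map $u\mapsto A^{-1}(F+B\psi+\cR(u,\psi))$. Choose $C_1$ large and then $\eta$ small. By \eqref{eq-remainder} and \eqref{eq-inverse}, the map is a uniform contraction of the ball of radius $2C_1\eta$ in $\ell^\infty$, is Lipschitz in $\psi$, and preserves the closed subset $\{|u_i|\le C_1(\|\psi\|+f_i)\text{ for all }i\}$. Let $u$ be its fixed point. Periodicity follows from uniqueness. The last estimate is \eqref{eq-inverse} applied to $u-A^{-1}B\psi=A^{-1}(F+\cR(u,\psi))$.
\end{proof}

The next lemma compares chains that are close only on a finite interval. The influence of an endpoint is small if that endpoint is far away, and also if it is nearly grazing.

\begin{lemma}\label{lem-compare}
Let $\ve,\eta>0$ be small, and let $\bx,\bx'$ be $\ve$-chains for $H$ and $H+\psi$, where $\|\psi\|\le\eta$. Let $m<0<n$. Suppose that $k_i=k_i'$, $|\theta_i-\theta_i'|\le\eta$ and $|\vf_i-\vf_i'|\le\eta$ for $m\le i\le n$, with $\theta_i,\theta_i'$ in the same component of $\Theta$. Then
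\[
|\vf_0'-\vf_0-D_\bx\psi|\le C\big(\eta\|\psi\|+\ve+(c_m+c_m')\lambda^{|m|}+(c_n+c_n')\lambda^n\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq-reflect} there are $u_{m-1},\dots,u_n$, of size at most $2\eta$, such that $\bx'=\bx+u$ at the vertices $m,\dots,n$. We have
\begin{equation}\label{eq-end}
|u_n-u_{n-1}|=2|\vf_n'-\vf_n|\le C(c_n+c_n').
\end{equation}
Indeed, if $\vf_n,\vf_n'$ have the same sign, this follows from $\pi/2-|\vf|\le C\cos\vf$. Otherwise both are near $0$ and it is trivial. The same bound holds at $m$.

Let $v=u-A^{-1}B\psi$, and for $m\le i<n$ put
\[
w_i=\eta\|\psi\|+\ve+(c_m+c_m')\lambda^{i-m}+(c_n+c_n')\lambda^{n-i},\qquad K=\max_{m\le i<n}|v_i|/w_i .
\]
For such $i$ and $|j-i|\le1$ we have $|u_j|\le C(K+1)w_i+C\|\psi\|$, using \eqref{eq-end} at the two ends. So \eqref{eq-expand} and \eqref{eq-remainder} give
\[
|(Av)_i|\le2\ve+|\cR(u,\psi)_i|\le C(1+\eta K)w_i .
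\]
Restricting $A$ to $m\le i<n$ drops the terms $a_mv_{m-1}$ and $a_nv_n$ from the first and last rows. They are bounded by $Cc_m\le Cw_m$ and $Cc_n\le Cw_{n-1}$. Now \eqref{eq-inverse} yields $K\le C(1+\eta K)$, so $K\le C$ for small $\eta$. Finally, $\vf_0'-\vf_0-D_\bx\psi=\frac12(v_0-v_{-1})$.
\end{proof}

\subsection{Nondegenerate tables}

We call a table \emph{nondegenerate} if:
\begin{enumerate}[(N1)]
\item no chain has three grazing vertices;
\item $D_\bx\ne0$ for every chain $\bx$ with $c_0=0$.
\end{enumerate}
Condition (N1) says that every trajectory has at most two tangencies. In particular, it excludes grazing periodic orbits. The goal of this subsection is the following result.

\begin{proposition}\label{prop-nondeg}
The degenerate tables form a Haar null and meager subset of $\cT$.
\end{proposition}

We need three lemmas. The first makes (N2) uniform.

\begin{lemma}\label{lem-uniform}
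If a table satisfies {\rm (N2)}, then there are a neighborhood $\cU$ of it, a number $\ve_*>0$, and linearly independent trigonometric polynomials $\psi_1,\dots,\psi_N$ on $\Theta$, such that $\max_k|D_\bx\psi_k|\ge1$ for every $\ve_*$-chain $\bx$ of a table in $\cU$ with $c_0\le\ve_*$.
\end{lemma}

\begin{proof}
Let $\psi_1,\psi_2,\dots$ be a basis of the trigonometric polynomials. Suppose the claim fails, even after rescaling the $\psi_k$. Then there are tables $H_N$ converging to the given one, and $1/N$-chains $\bx^N$ for them, with $c_0\le1/N$ and $\max_{k\le N}|D_{\bx^N}\psi_k|\le1/N$. A limit chain has $c_0=0$ and $D_\bx=0$, contradicting (N2).
\end{proof}

The second lemma shows that a failure of (N2) forces infinitely many coincidences.

\begin{lemma}\label{lem-coincide}
Assume {\rm (N1)}. Let $\bx$ be a chain with $c_0=0$ and $D_\bx=0$, whose trajectory has no tangency after the vertex $0$. Then for every $i\ge1$ there is $j\in\Z$ with $\theta_j=\theta_i$ in $\Theta$ and $\vf_j\ne\pm\vf_i$.
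\end{lemma}

\begin{proof}
Let $G=\frac12A^{-1}(\mathbf 1_{\{0\}}-\mathbf 1_{\{-1\}})$, which decays exponentially. Since $A$ is symmetric,
\[
D_\bx\psi=\sum_l\big((G_l-G_{l-1})\psi(\theta_l)\sin\vf_l-\beta_l\psi'(\theta_l)\big),\qquad\beta_l=c_l(G_{l-1}+G_l).
\]
Fix $i\ge1$. Apply this to functions with $\psi'(\theta_i)=1$ and $|\psi'|\le1$ whose supports shrink to $\theta_i$. Dominated convergence gives
\begin{equation}\label{eq-cancel}
\sum_{j:\,\theta_j=\theta_i}\beta_j=0 .
\end{equation}

We now find the signs of the $\beta_l$. The sequence $y_l=(-1)^lG_l$ satisfies
\[
\tau_ly_l+a_l(y_l-y_{l-1})-a_{l+1}(y_{l+1}-y_l)=\tfrac12\mathbf 1_{\{-1,0\}}(l).
\]
The series for $A^{-1}$ shows that $y\ge0$. It also shows that $y_l>0$ for $l\ge0$, because $a_l>0$ for $l\ge1$. Summing the equation over $l\ge i$, and over $l<j$ for $j\le-1$, gives
\[
a_i(y_i-y_{i-1})=-\sum_{l\ge i}\tau_ly_l<0,\qquad a_j(y_j-y_{j-1})=\sum_{l<j}\tau_ly_l\ge0 .
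\]
As $\beta_l=(-1)^lc_l(y_l-y_{l-1})$, we obtain
\begin{equation}\label{eq-signs}
(-1)^i\beta_i<0,\qquad(-1)^j\beta_j\ge0\quad\text{for }j\le-1 .
\end{equation}

Suppose that $j\ne i$, $\theta_j=\theta_i$ and $\vf_j=\pm\vf_i$. The trajectory is not periodic, so $\vf_j=-\vf_i$, and there is at most one such $j$. On the torus the trajectory then retraces itself, after a perpendicular collision halfway in time between these two vertices. The mirror image of the tangency at $0$ is a second tangency, which must lie in the past. So the perpendicular collision is a vertex $-m$ with $m\ge1$.

If the second tangency is listed in $\bx$, it is the vertex $-2m$, and $j=-2m-i$. Then $a_{-2m}=0$, so $A$ splits there and $G_l=0$ for $l<-2m$. Hence $\beta_j=0$. If it is not listed, then $j=1-2m-i$, and \eqref{eq-signs} gives $\beta_i\beta_j\ge0$. In all cases the terms of \eqref{eq-cancel} with $\vf_j=\pm\vf_i$ have nonzero sum, so there must be another term.
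\end{proof}

\begin{lemma}\label{lem-avoid}
Let $Z\subset(\Theta\times\R^2)^p$ be a $C^1$ submanifold of codimension greater than $p$. The set of $H\in X$ for which $(\theta^v,\gamma_H(\theta^v))_{v=1}^p\in Z$ for some distinct $\theta^1,\dots,\theta^p$ is Haar null.
\end{lemma}

\begin{proof}
The set is $F_\sigma$, since the part of $Z$ where the $\theta^v$ are distinct is $\sigma$-compact. Let $V$ be the space of trigonometric polynomials of degree at most $p$ on $\Theta$. Their values and first derivatives at $p$ distinct points can be prescribed freely. So for each $H$ the $C^1$ map
\[
(\theta^1,\dots,\theta^p,\psi)\mapsto(\theta^v,\gamma_{H+\psi}(\theta^v))_{v=1}^p,\qquad\theta^v\text{ distinct},\ \psi\in V,
\]
is a submersion. The preimage of $Z$ has dimension less than $\dim V$, so its projection to $V$ has measure zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-nondeg}]
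Consider a finite interval of vertices of a chain. Let $\theta^1,\dots,\theta^p$ be the distinct values of $\theta_i$ on it, which we call \emph{sites}. Write $\theta_i=\theta^{v(i)}$ and $z^v=\gamma_H(\theta^v)$, so that $q_i=z^{v(i)}+k_i$. We have $v(i)\ne v(i+1)$, since otherwise lattice translates of the link $[q_i,q_{i+1}]$ would form a line in $\cQ$. With the data $v(i),k_i$ fixed, regard $\alpha_i=\arg(q_{i+1}-q_i)$ as an analytic function of $z=(z^v)$. At each interior vertex, \eqref{eq-reflect} gives
\begin{equation}\label{eq-site}
2\theta^{v(i)}\equiv\alpha_{i-1}(z)+\alpha_i(z)-\pi\pmod{2\pi}.
\end{equation}
At a grazing vertex $\alpha_{i-1}\equiv\alpha_i$. So a grazing end vertex also gives an equation of the form \eqref{eq-site}, with its one available direction used twice. An interior grazing vertex $l$ gives the additional equation
\begin{equation}\label{eq-straight}
\alpha_l(z)-\alpha_{l-1}(z)\equiv0 .
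\end{equation}
Its gradient in $z^{v(l)}$ has length $1/\tau_{l-1}+1/\tau_l\ne0$.

Suppose (N1) fails. Take an interval with grazing vertices at both ends and one in the interior. We get one equation \eqref{eq-site} for each site, and one equation \eqref{eq-straight} in $z$ alone. These $p+1$ equations have independent gradients.

Suppose (N1) holds and (N2) fails for $\bx$. Reversing time only changes the sign of $D_\bx$, so we may assume that Lemma~\ref{lem-coincide} applies. For $i\ge1$ and $j$ as in that lemma, \eqref{eq-site} gives
\[
E_i(z):=\alpha_{i-1}+\alpha_i-\alpha_{j-1}-\alpha_j\equiv0,
\]
an equation involving at most five sites. We claim that $E_i$ is not locally constant in the variable $\zeta=z^{v(i+1)}$. Each of its four links has one end at the site $v(i)\ne v(i+1)$. So, up to a constant, $E_i$ is a signed sum of functions $\arg(\zeta-b)$, and $\alpha_i$ contributes one with a plus sign. A term with a minus sign and the same $b$ would mean that $q_{j\pm1}-q_j=q_{i+1}-q_i$, and hence $\vf_j=\pm\vf_i$. Thus the complex derivative $\partial E_i/\partial\zeta$ is a rational function with a pole, which proves the claim. By analyticity, some partial derivative $E_i^*$ of $E_i$ in the coordinates of $\zeta$, possibly of order zero, vanishes at the given $z$ and has nonzero gradient in $\zeta$.

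The vertices $i\ge1$ visit infinitely many sites. Otherwise a link would repeat on the torus, and the trajectory would be periodic. Choose $i_1\ge1$ so that the site of $i_1+1$ does not occur in \eqref{eq-straight} for $l=0$. Then choose $i_2\ge1$ so that the site of $i_2+1$ occurs neither there nor in $E_{i_1}$. The equations \eqref{eq-straight}, $E_{i_1}^*=0$ and $E_{i_2}^*=0$ involve only $z$, and their gradients are independent because they form a triangular system. Take an interval containing all the vertices involved. All but at most two of its $p$ sites have an equation \eqref{eq-site}. Again we have at least $p+1$ independent equations.

Only countably many systems of equations arise in this way. Each defines a submanifold on the open set where its gradients are independent. By Lemma~\ref{lem-avoid}, the degenerate tables form a Haar null set, which therefore has empty interior. This set is also $F_\sigma$ in $\cT$. Indeed, (N2) is an open condition by Lemma~\ref{lem-uniform}, and having a chain with three grazing vertices among $n$ consecutive ones is a closed condition by compactness. So the set is meager.
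\end{proof}

\subsection{Shadowing}

Fix any table in $\cT$. A sequence $(x_i)_{i\in\Z}$ in $M$, regarded as a pseudo-orbit, has \emph{jumps} $\eta_i=d(Tx_{i-1},x_i)$.

\begin{lemma}\label{lem-shadow}
There is $\kappa>0$ with the following property. Suppose that $\rho(x_i)>0$ and $w_i:=\sup_j\lambda^{|i-j|}\eta_j\le\kappa\rho(x_i)$ for all $i$. Then there is a regular orbit $(y_i)$ with $I(y_i)=I(x_i)$ and $d(y_i,x_i)\le Cw_i$, for which the ratios $c(y_i)/c(x_i)$ and $\rho(y_i)/\rho(x_i)$ lie in $[1/2,2]$. It is periodic if $(x_i)$ is.
\end{lemma}

\begin{proof}
Let the vertex $i$ have the same value of $\theta+\vf$ as $x_i$ and the same value of $\theta-\vf$ as $Tx_{i-1}$, and lie within $C\eta_i$ of both. Choose the $k_i$ according to the symbols $I(x_i)$. This is a configuration whose link $i$ is within $C(\eta_i+\eta_{i+1})$ of the link of $x_i$, and $|F_i|\le C(\eta_i+\eta_{i+1})$. For small $\kappa$ it is a $C\kappa$-chain.

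Apply Lemma~\ref{lem-continue} with $\psi=0$. The resulting configuration has $F=0$, and its $i$th vertex and link are within $Cw_i\le\rho(x_i)/2$ of those of $x_i$. So all its $c_i$ are positive, and by convexity each link meets its two end scatterers only at its endpoints. Each link also misses all other scatterers. Thus it is a regular orbit, and the stated bounds hold.
\end{proof}

For $\delta>0$ let
\[
\Gamma_\delta=\{x\in M:\rho(T^ix)\ge\delta\lambda^{|i|}\text{ for all }i\in\Z\}.
\]
If $\mu$ is adapted, then $\log\rho(T^ix)=o(|i|)$ almost everywhere, by Lemma~\ref{lem-rho} and the ergodic theorem. So $\mu(\Gamma_\delta)>0$ for small $\delta$. Fix $\delta_0$ with $\musrb(\Gamma_{\delta_0})>0$, and a countable base of open sets of $M$. Let $Y$ be the set of $y$ such that $\log\rho(T^iy)=o(|i|)$ and, for each $U$ in the base, $y$ visits $\Gamma_{\delta_0}\cap U$ with frequency $\musrb(\Gamma_{\delta_0}\cap U)$ in both time directions. This is an invariant set of full measure.

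If $x$ and $y\in Y$ are related as in (F2), their links approach each other exponentially fast. Hence $\rho(T^ix)\ge\rho(T^iy)/2$ for all large $i$. We will combine this with the next observation, and with its mirror image under $i\mapsto-i$.

\begin{lemma}\label{lem-recenter}
Let $\delta,\delta'>0$. Suppose that $\rho_i\ge\delta'\lambda^{|i|}$ for all $i\in\Z$, and $\rho_i\ge\rho(T^iy)/2$ for all large $i$. If $n$ is large enough and $T^ny\in\Gamma_\delta$, then $\rho_i\ge\frac\delta2\lambda^{|i-n|}$ for all $i$.
\end{lemma}

\begin{proof}
The second hypothesis gives this for all $i$ beyond some $i_0\ge0$. For $i\le i_0$ it follows from the first, since $|i-n|\ge|i|+n-2i_0$.
\end{proof}

\subsection{Closing a grazing orbit}

Theorem~\ref{thm-dense} follows from Proposition~\ref{prop-nondeg} and the next result.

\begin{proposition}\label{prop-close}
Every neighborhood of a nondegenerate table $H$ contains a table with a periodic orbit having exactly one grazing collision per period. For every $K$, it also contains a table with a regular periodic orbit on which the average of $|\log c|$ exceeds $K$.
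\end{proposition}

\begin{proof}
Apply (F2) to $T\cS_0$, and its time reversal to $T^{-1}\cS_0$. The maps $T^{\pm1}$ are piecewise diffeomorphisms from $\cS_0$ onto these sets. So there is $x_0$ with $\vf=\pi/2$ whose orbit $(x_i)$ has no other tangency, and is asymptotic in the future and in the past to the orbits of points $y^+,y^-\in Y$. Put $\rho_i=\rho(x_i)$ for $i\ne0$, and $\rho_0=\min\{1,g(x_0)\}$. Then $\rho_i>0$ and $\log\rho_i=o(|i|)$. Let $\bx$ be the chain of this orbit. By (N2) there is $\psi\in X$ with $D_\bx\psi=1$.

Let $\eta$ be small compared with $\delta_0$ and $1/\|\psi\|$. Choose a base set $U$ of diameter at most $\eta$ with $\musrb(\Gamma_{\delta_0}\cap U)>0$. For every large $k$ there are $m,n\in[k,2k]$ such that $T^{-m}y^-$ and $T^ny^+$ lie in $\Gamma_{\delta_0}\cap U$. Then $d(x_{-m},x_n)\le2\eta$, and Lemma~\ref{lem-recenter} gives
\begin{equation}\label{eq-room}
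\rho_i\ge\tfrac12\delta_0\lambda^{\min\{i+m,n-i\}}\qquad(-m\le i\le n).
\end{equation}
Repeat $x_{-m},\dots,x_{n-1}$ periodically, and form a configuration $\bx^k$ as in the proof of Lemma~\ref{lem-shadow}. It is a $C\eta$-chain with $f_i\le C\eta\lambda^{\min\{i+m,n-i\}}$ for $-m\le i\le n$. It agrees with $\bx$ for $-m<i<n$, so $D_{\bx^k}\psi\to1$ as $k\to\infty$.

Apply Lemma~\ref{lem-continue} to $\bx^k$ and $s\psi$, for $|s|\le\lambda^{k/2}$. We get periodic configurations with $F=0$ in the tables $H+s\psi$, depending continuously on $s$. Compared with $x_i$, the $i$th vertex and link have moved by at most $C(\lambda^{k/2}\|\psi\|+f_i)$, and so have the scatterers. This bound is below $\rho_i/4$ for $-m\le i<n$ and large $k$, by \eqref{eq-room} and $\log\rho_i=o(|i|)$. So every link misses all scatterers other than those at its ends, and $c_i>0$ unless $i$ is a multiple of $m+n$. At the remaining vertex,
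\[
\big|\vf_0(s)-\pi/2-sD_{\bx^k}\psi\big|\le C(\eta\|\psi\||s|+\lambda^k).
\]
Hence $\vf_0(-\lambda^{k/2})<\pi/2<\vf_0(\lambda^{k/2})$ for large $k$. Let $s_*$ be the first parameter with $\vf_0(s_*)=\pi/2$. At $s_*$ we have a periodic orbit with exactly one grazing collision per period. For $s<s_*$ we have a regular orbit of the fixed period $m+n$, and $c_0\to0$ as $s\uparrow s_*$. Taking $k$ large puts all these tables in the given neighborhood.
\end{proof}

\section{Proof of Theorem~\ref{thm-generic}}

The measures come from the following statement about a single table.

\begin{proposition}\label{prop-measures}
Suppose that a table in $\cT$ has regular periodic orbits with arbitrarily large Lyapunov exponent. Let $\mu_*$ be an ergodic adapted measure, and let $0\le h<h_{\mu_*}(T)$. Then there is an ergodic, fully supported $\mu\in\cM$ with $h_\mu(T)=h$ and $\int|\log c|\,d\mu=\infty$. If $h>0$, it can be chosen Bernoulli.
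\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-generic}, assuming the proposition]
Let $\cU_K$ be the set of tables with a regular periodic orbit on which the average of $|\log c|$ exceeds $K$. It is open by Lemma~\ref{lem-continue}, and dense by Propositions~\ref{prop-nondeg} and~\ref{prop-close}. The nondegenerate tables in $\bigcap_{K\in\mathbb N}\cU_K$ form a residual set. They have no grazing periodic orbit, and they satisfy (c).

For such a table choose $n_0$ with $2/n_0<\htop/\log2$. By (N1) and compactness of chains, there is $\vf_*<\pi/2$ such that any $n_0$ consecutive collisions include at most two with $|\vf|>\vf_*$. By (F3), the only measure of entropy $\htop$ is ergodic and adapted. This is (b). Taking it as $\mu_*$ in Proposition~\ref{prop-measures} gives (a), in view of (F1) and Lemma~\ref{lem-rho}.
\end{proof}

We now prove the proposition. An orbit segment $\Lambda=(x,n)$ has length $|\Lambda|=n$, ends $x$ and $T^nx$, and itinerary $(I(T^ix))_{0\le i<n}$. Let $L(\Lambda)$ be the average of $|\log c(T^ix)|$ over $0\le i<n$. Call $\Lambda$ \emph{$\delta$-tame} if
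\[
\rho(T^ix)\ge\delta\lambda^{\min\{i,n-i\}}\qquad(0\le i\le n).
\]
A segment with both ends in $\Gamma_\delta$ is $\delta$-tame.

Fix an open set $\Delta$ of diameter at most $\kappa\delta_0/4$ and a base set $U$ with $\overline U\subset\Delta$, such that $E_0=\Gamma_{\delta_0}\cap U$ has positive $\musrb$-measure. A \emph{loop} is a $\delta_0/4$-tame segment with both ends in $\Delta$. Lemma~\ref{lem-shadow} applies to every bi-infinite concatenation of loops. The next lemma turns other segments into loops.

\begin{lemma}\label{lem-insert}
Let $z\in\Gamma_\delta$ be periodic, and let $n\ge1$. There are segments $\Lambda^-,\Lambda^+$ with the following property. Let $\Pi$ be a finite concatenation of $\delta$-tame segments of length $n$ whose ends are within $\kappa\delta/4$ of $z$. Then some loop has the itinerary of $\Lambda^-\Pi\Lambda^+$, and the same values of $c$ up to a factor of $2$.
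\end{lemma}

\begin{proof}
By (F2), some point on the local unstable manifold of $z$ is forward asymptotic to a point of $Y$. By Lemma~\ref{lem-recenter}, its orbit contains a point $x^+\in\Gamma_{\delta_0/2}\cap\Delta$. By the mirror image of that lemma, applied with $y=z$, there are arbitrarily large $l^+$ such that $T^{-l^+}x^+$ lies in $\Gamma_{\delta/2}$ and within $\kappa\delta/4$ of $z$. In the same way we find $x^-\in\Gamma_{\delta_0/2}\cap\Delta$, and arbitrarily large $l^-$ such that $T^{l^-}x^-$ has these two properties. Put $\Lambda^-=(x^-,l^-)$ and $\Lambda^+=(T^{-l^+}x^+,l^+)$.

Extend $\Lambda^-\Pi\Lambda^+$ by the past of $x^-$ and the future of $x^+$. This pseudo-orbit has jumps only at the ends of the segments of $\Pi$, and they are at most $\kappa\delta/2$. At distance $i$ from the nearest such time we have $\rho\ge\frac\delta2\lambda^i$. So Lemma~\ref{lem-shadow} applies. Consider the part of the shadowing orbit that corresponds to $\Lambda^-\Pi\Lambda^+$. Its ends are within $C\lambda^{l^\pm}$ of $x^\pm$, so they lie in $\Delta$ once $l^\pm$ are large, independently of $\Pi$.

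Require also that $\delta_0\lambda^{l^\pm}\le\delta\lambda^n$. Then, at distance $i$ from the start of $\Lambda^-\Pi\Lambda^+$, we have $\rho\ge\frac{\delta_0}2\lambda^i$. On $\Lambda^-$ this holds because $x^-\in\Gamma_{\delta_0/2}$, on $\Pi$ because $\rho\ge\delta\lambda^n$, and on $\Lambda^+$ because it starts in $\Gamma_{\delta/2}$. The same bound holds from the other end. So the shadowing segment is $\delta_0/4$-tame.
\end{proof}

\begin{lemma}\label{lem-loops}
Under the hypotheses of Proposition~\ref{prop-measures}:
\begin{enumerate}[{\rm (a)}]
\item there are loops $\Lambda$ with $L(\Lambda)$ arbitrarily large;
\item for some $\ell$ there are more than $e^{h\ell}$ loops of length $\ell$ with distinct itineraries;
\item there are two loops whose lengths differ by one;
\item for every nonempty open $V\subset M$ there is a loop such that the orbit shadowing any concatenation of loops visits $V$ during each occurrence of that loop.
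\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a regular periodic point $z$ of large exponent. Apply Lemma~\ref{lem-insert} with $\delta$ the minimum of $\rho$ on its orbit, and with $\Pi$ consisting of many periods.

For (b), fix $h'\in(h,h_{\mu_*}(T))$. Choose $\delta$ and a set $E\subset\Gamma_\delta$ with $\mu_*(E)>0$, whose diameter is very small compared with $\kappa\delta$. By ergodicity, $\limsup_n\mu_*(E\cap T^{-n}E)\ge\mu_*(E)^2$. Almost every orbit is regular, so the partition defined by $I$ is generating by Lemma~\ref{lem-itinerary}. The Shannon--McMillan--Breiman theorem now gives some $n$, and at least $e^{h'n}$ segments of length $n$ with ends in $E$ and distinct itineraries.

Shadow the periodic repetition of one of these segments. This gives a periodic point $z\in\Gamma_{\delta/2}$ such that $E$ lies within $C\operatorname{diam}E\le\kappa\delta/8$ of $z$. Apply Lemma~\ref{lem-insert}, with $\delta/2$ in place of $\delta$, to all concatenations of $m$ of our segments. We get at least $e^{h'nm}$ loops of length $nm+l^-+l^+$ with distinct itineraries. Take $m$ large.

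Statement (c) holds because $\musrb(E_0\cap T^{-n}E_0)>0$ for all large $n$, by mixing.

For (d), take a ball $V'$ with closure in $V$. Almost every $x\in E_0$ visits both $V'$ and $E_0$ infinitely often. So there are loops $(x,n)$ with $T^ix\in V'$ and $\min\{i,n-i\}$ as large as we like. The shadowing error at time $i$ is at most $C\lambda^{\min\{i,n-i\}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-measures}]
Choose a sequence of loops $\Lambda_1,\Lambda_2,\dots$ that contains the two loops of Lemma~\ref{lem-loops}(c) and a loop as in (d) for each base set, and that satisfies $L(\Lambda_k)\ge2^k$ for infinitely many $k$. Put $p_k=2^{-k}/|\Lambda_k|$. Then
\begin{equation}\label{eq-weights}
\sum_kp_k|\Lambda_k|=1,\qquad\sum_kp_k|\log p_k|<\infty,\qquad\sum_kp_k|\Lambda_k|L(\Lambda_k)=\infty .
\end{equation}

Consider an ergodic stationary sequence of loops with finite mean length $\bar n$, in which $\Lambda_k$ has probability $\epsilon p_k$ for some $\epsilon>0$. Form the tower over this process whose height is the length of the current loop. A point of the tower is a concatenation of loops with a marked time. Send it to the point of the shadowing orbit at that time, and let $\mu$ be the image of the invariant probability measure of the tower. By Lemma~\ref{lem-itinerary}, this map is measurable and equivariant, and $(T,\mu)$ is isomorphic to the finite-valued process obtained by concatenating the itineraries of the loops. The measure $\mu$ is ergodic, and it is fully supported by Lemma~\ref{lem-loops}(d). By \eqref{eq-weights},
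\[
\int|\log c|\,d\mu\ge\frac\epsilon{\bar n}\sum_kp_k|\Lambda_k|L(\Lambda_k)-\log2=\infty .
\]
It remains to choose the process so that the entropy is $h$.

If $h=0$, code an irrational rotation by a partition of the circle into intervals with lengths proportional to the $p_k$. The tower has zero entropy by Abramov's formula, and so does $\mu$.

Let $h>0$. Call the $J>e^{h\ell}$ loops of Lemma~\ref{lem-loops}(b) the main loops, and regard them as symbols distinct from the $\Lambda_k$. For small $\epsilon$ and $s\in[0,1]$, choose loops independently according to the following law $\pi_s$. Each $\Lambda_k$ has probability $\epsilon p_k$. The remaining mass, which is at least $1-\epsilon$, goes to the main loops: a fraction $s$ of it is spread uniformly, and the rest is put on the first main loop. The mean length $\bar n\le\ell+\epsilon$ does not depend on $s$. Let $\mu_s$ be the resulting measure.

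The tower is a stationary irreducible Markov chain with countably many states, and it is aperiodic by Lemma~\ref{lem-loops}(c). The itinerary is a function of the state, so it is a weak Bernoulli process. Hence $\mu_s$ is Bernoulli \cite{FO}.

Write $\operatorname{Ent}$ for Shannon entropy. The tower has entropy $\operatorname{Ent}(\pi_s)/\bar n$. So $h_{\mu_0}(T)\le\operatorname{Ent}(\pi_0)$, which tends to $0$ with $\epsilon$ by \eqref{eq-weights}. The main loops have distinct itineraries, so the tower for $s=1$ is generated by two factors: the itinerary, and the process in which all main loops are identified. The latter is the tower for $s=0$. Therefore
\[
h_{\mu_1}(T)\ge\frac{\operatorname{Ent}(\pi_1)-\operatorname{Ent}(\pi_0)}{\bar n}\ge\frac{(1-\epsilon)\log J}{\ell+\epsilon}.
\]
Fix $\epsilon$ so small that $h_{\mu_0}(T)<h<h_{\mu_1}(T)$.

All main loops have the same length. So the processes for $s$ and $s'$ have a stationary coupling in which only main loops differ, each with probability at most $|s-s'|$. The two itineraries are then at $\bar d$-distance at most $|s-s'|$. Entropy is $\bar d$-continuous for processes over a fixed finite alphabet \cite{Sh}, so $h_{\mu_s}(T)=h$ for some $s$.
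\end{proof}

\section{Proof of Theorem~\ref{thm-prevalent}}

Let $\cB$ be the set of tables with $\sup_{\mu\in\cM}\int|\log\rho|\,d\mu=\infty$. We show that $\cB$ is Haar null. The theorem then follows from Lemma~\ref{lem-rho}, (F1) and (F3), since a finite convex function on $\R$ is continuous.

By taking countable convex combinations, we see that $H\in\cB$ if and only if the integral is infinite for some $\mu$. Since $T$ and $\rho$ are Borel functions of $(H,x)$, such pairs $(H,\mu)$ form a Borel set. So $\cB$ is analytic, and hence universally measurable.

By Proposition~\ref{prop-nondeg} and separability, it is enough to show that $\cB\cap\cU$ is Haar null, where $\cU$ is a small open neighborhood as in Lemma~\ref{lem-uniform}. Let $\psi_1,\dots,\psi_N$ be as in that lemma, fix any $H\in\cU$, and put
\[
H_\omega=H+\sum_k\omega_k\psi_k,\qquad\omega\in\Omega=[-\sigma,\sigma]^N .
\]
We prove that, for small $\sigma$, almost every $\omega\in\Omega$ has $H_\omega\notin\cB$. As $H$ is arbitrary, $\cB\cap\cU$ then meets every translate of the span of the $\psi_k$ in a null set, as required.

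Choose $\eta>0$ small, depending on $\cU$ and the $\psi_k$. Then choose $\sigma$ so that $H_\omega\in\cU$ and $\|H_\omega-H_{\omega'}\|\le\eta$ on $\Omega$. Let $\mathbb P$ be normalized Lebesgue measure on $\Omega$.

Fix a finite Borel partition of $M$ into sets of diameter at most $\eta/2$. In the table $H_\omega$, give each $x\in M$ a \emph{symbol} that records:
\begin{enumerate}[$\circ$]
\item the partition element containing $x$, the value $I(x)$, and whether $c(x)\le g(x)$;
\item if $g(x)<\tau_*$, which scatterer realizes $g(x)$, with ties broken by a fixed order, and on which side of the link its nearest point lies.
\end{enumerate}
The symbols lie in a finite alphabet $\cA$ that does not depend on $\omega$.

Put $\ve_j=2^{-2^j}$. Divide each side of $\Omega$ into $1/\ve_j$ equal parts, and call the resulting cubes \emph{$j$-cubes}. These partitions are nested. For a word $w=w_0\dots w_\ell$ over $\cA$ and $0<t<\ell$, let $E_j(w,t)$ be the set of $\omega$ for which $H_\omega$ has an orbit $(x_i)$ with symbols $w_0,\dots,w_\ell$ at times $0,\dots,\ell$, and with
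\begin{equation}\label{eq-event}
\rho(x_t)\le\ve_j,\qquad\min\{\lambda^t,\rho(x_0)\}\le\ve_j,\qquad\min\{\lambda^{\ell-t},\rho(x_\ell)\}\le\ve_j .
\end{equation}
Let $\widehat E_j(w,t)$ be the union of the $j$-cubes that meet $E_j(w,t)$.

\begin{lemma}\label{lem-thin}
There are $C$ and $j_0\ge1$, depending on the choices above but not on $w$ or $t$, such that for $j>j_0$ the set $\widehat E_j(w,t)$ has measure at most $C\ve_j$, and has relative measure at most $C\ve_j^{1/2}$ in every $(j-1)$-cube.
\end{lemma}

\begin{proof}
To a time $i$ with $\rho(x_i)\le\ve_j$ we attach a vertex with $c\le\ve_j$, as follows. If $c(x_i)\le g(x_i)$, take $x_i$ itself. Otherwise, take the point nearest to the link on the scatterer recorded in the symbol. The normal there is perpendicular to the link. So we can insert this point between $x_i$ and $x_{i+1}$ as a vertex with $\vf=\pm\pi/2$, without changing the direction. The two new links have $|F|=g(x_i)\le\ve_j$.

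Given $\omega\in E_j(w,t)$ and an orbit satisfying \eqref{eq-event}, do this at time $t$. Do it also at time $0$ if $\lambda^t>\ve_j$, and at time $\ell$ if $\lambda^{\ell-t}>\ve_j$. We get an $\ve_j$-chain $\bx(\omega)$, which we index so that the vertex attached to $t$ has index $0$ and $k_0=0$. Let $m<0<n$ be the indices of the vertices attached to the times $0$ and $\ell$, or of $x_0$ and $x_\ell$ if none was attached.

For $\omega,\omega'\in E_j(w,t)$ the symbols agree, so the two chains satisfy the hypotheses of Lemma~\ref{lem-compare}. Both endpoint terms in that lemma are at most $2\ve_j$. Also $|\vf_0'-\vf_0|\le C\ve_j$, since both vertices are nearly grazing on the same side. Hence
\begin{equation}\label{eq-slab}
\Big|\sum_k(\omega_k'-\omega_k)D_{\bx(\omega)}\psi_k\Big|\le C\Big(\eta\max_k|\omega_k'-\omega_k|+\ve_j\Big).
\end{equation}
Here $C$ depends only on $\cU$ and the $\psi_k$, so we may assume that $C\eta\le1/2$.

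By Lemma~\ref{lem-uniform}, for large $j$ the set $E_j(w,t)$ is the union of the $N$ subsets $E^k$ on which $|D_{\bx(\omega)}\psi_k|\ge1$. For $\omega,\omega'\in E^k$, inequality \eqref{eq-slab} gives
\[
|\omega_k'-\omega_k|\le C\Big(\ve_j+\max_{l\ne k}|\omega_l'-\omega_l|\Big).
\]
So, in each column of $j$-cubes parallel to the $k$th axis, a bounded number of cubes meet $E^k$. Such a column has $\ve_j^{-1}$ cubes, and $\ve_{j-1}/\ve_j=\ve_j^{-1/2}$ of them lie in each $(j-1)$-cube that it crosses.
\end{proof}

We first show that close approaches to the singularities do not cluster. Fix an integer $b$ with $\lambda^b\le1/2$.

\begin{lemma}\label{lem-cluster}
There is $C$ such that, for almost every $\omega$ and all $j\ge j_1(\omega)$, every orbit of $H_\omega$ has $\rho\le\ve_j$ at no more than $C$ of any $b2^j$ consecutive times.
\end{lemma}

\begin{proof}
Choose $a>0$ with $(\#\cA)^a\le\sqrt2$, and let $m_j=\lfloor a2^j\rfloor$. Suppose that some orbit has $\rho\le\ve_j$ at three of $m_j$ consecutive times. Then $\omega\in E_j(w,t)$ for a word $w$ of length at most $m_j$. There are at most $m_j^2\ve_j^{-1/2}$ such pairs $(w,t)$. By Lemma~\ref{lem-thin}, these $\omega$ lie in a set of measure at most $Cm_j^2\ve_j^{1/2}$, which is summable in $j$. Apply the Borel--Cantelli lemma, and cover $b2^j$ consecutive times by a bounded number of blocks of length $m_j$.
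\end{proof}

Lemma~\ref{lem-cluster} shows that the numbers $2^j\mu(\rho\le\ve_j)$ are bounded. We need them to be summable, and for this we treat all scales together.

Let $\ell_j=3b2^j$. Say that a word $w$ of length $\ell_j$ is \emph{marked} at $\omega$ if $\omega\in\widehat E_j(w,t)$ for some $t$ with $b2^j\le t<2b2^j$. This depends only on the $j$-cube containing $\omega$. Define weights by $W_{j_0}(w)=1$ for words of length $\ell_{j_0}$ and, for a word $w$ of length $\ell_j$ with halves $w',w''$, by
\[
W_j(w)=W_{j-1}(w')W_{j-1}(w'')\cdot
\begin{cases}\ve_j^{-1/4}&\text{if $w$ is marked,}\\1&\text{otherwise.}\end{cases}
\]
Let $Z_j(\omega)=\sum_{w\in\cA^{\ell_j}}W_j(w)$. Then $Z_j\ge Z_{j-1}^2$, so $2^{-j}\log Z_j$ is nondecreasing in $j$. Call its limit $Z(\omega)$.

The weights $W_{j-1}$ are constant on each $(j-1)$-cube. By Lemma~\ref{lem-thin}, the average of $Z_j$ over such a cube is at most
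\[
Z_{j-1}^2\big(1+C\ell_j\ve_j^{1/2}\ve_j^{-1/4}\big)\le CZ_{j-1}^2 .
\]
Jensen's inequality gives
\[
\int2^{-j}\log Z_j\,d\mathbb P\le\int2^{-(j-1)}\log Z_{j-1}\,d\mathbb P+2^{-j}\log C .
\]
By monotone convergence, $Z(\omega)<\infty$ almost everywhere.

Fix $\omega$ for which $Z(\omega)<\infty$ and Lemma~\ref{lem-cluster} holds, with $j_1=j_1(\omega)>j_0$. Let $\mu$ be any invariant probability measure of $H_\omega$. Write $w^j(x)$ for the word formed by the first $\ell_j$ symbols of the orbit of $x$, and let $M_j$ be the set of $x$ for which $w^j(x)$ is marked. By invariance,
\[
\int\log W_j(w^j(x))\,d\mu=2\int\log W_{j-1}(w^{j-1}(x))\,d\mu+2^j\,\frac{\log2}4\,\mu(M_j).
\]
Divide by $2^j$, sum over $j$, and use $W_j\le Z_j$. This gives
\begin{equation}\label{eq-sum}
\sum_{j>j_0}\mu(M_j)\le\frac4{\log2}Z(\omega).
\end{equation}

Suppose that $\rho(T^tx)\le\ve_j$ for some $b2^j\le t<2b2^j$. Then \eqref{eq-event} holds with $\ell=\ell_j-1$, because $\lambda^{b2^j}\le\ve_j$. So $x\in M_j$. For $j\ge j_1$ there are at most $C$ such times $t$, by Lemma~\ref{lem-cluster}. Integrating their number gives
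\[
b2^j\mu(\rho\le\ve_j)\le C\mu(M_j).
\]
Together with \eqref{eq-sum}, this yields
\[
\int|\log\rho|\,d\mu\le|\log\ve_{j_1}|+\sum_{j\ge j_1}|\log\ve_{j+1}|\,\mu(\rho\le\ve_j)\le2^{j_1}\log2+CZ(\omega).
\]
The bound does not depend on $\mu$, so $H_\omega\notin\cB$. Theorem~\ref{thm-prevalent} follows. \qed

\end{document}
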